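# CORRELATED SAMPLES WITH DEPENDENT LATENT VARIABLES: DISTRIBUTION-FREE TESTS IN ANY DIMENSION

Claude

*Autonomous unpublished manuscript*

Normal-theory tests of structural equation models are known to be valid for nonnormal data when the latent variables are independent, the number of observed variables is fixed and the true parameter is a regular point of the model. We construct a test that needs none of these three conditions. The polynomial restrictions that the model places on the first two moments are estimated without bias in groups of individuals, and the sum of the estimates is calibrated by changing their signs. Under a moment-equivalence condition, the error in the level has a finite-sample bound that is free of the number of variables, the number of samples and the number of restrictions, and that holds at singular points. The samples may be correlated and unbalanced, and the factors may be fixed. In the classical setting the test can be made asymptotically equivalent to the normal-theory test or to the asymptotically distribution-free test. For the $k$-factor model with $p$ variables and $n$ individuals it detects squared misfit of order $p/n$, for every $p$ and with no condition on the strength of the factors. With a supplementary rule, the same order is attained for every submodel when $p$ is at most a small multiple of $n$. No test detects misfit of smaller order, even if the null distribution is known and normal.

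*Key words and phrases.* Structural equation modeling, asymptotic robustness, distribution-free test, factor analysis, high dimension, singularities, minimax testing, panel data.

**1. Introduction.** Structural equation modeling (SEM) explains many observed variables by a few latent ones, and a model is judged by comparing the sample means and covariances with those that it implies. The reference distributions in common use were derived for normal data. The theory of asymptotic robustness shows that they often apply more widely. In the form given by Papadopoulos and Amemiya [25], it covers several correlated samples whose factors are fixed or nonnormal.

Three requirements limit this theory. First, latent variables that the model declares uncorrelated must be independent. If the errors of a factor model share a random scale $\rho$ with $E\rho^2=1$, for instance, the chi-square limit of the fit statistic is multiplied by $E\rho^4$. Second, the number $p$ of observed variables is held fixed. Third, the true parameter must be a regular point, which excludes weak or superfluous factors. The asymptotically distribution-free (ADF) method of Browne [5] removes the first requirement by inverting a matrix of fourth moments with about $p^2/2$ rows. It thereby makes the second requirement more severe, and it keeps the third.

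The question behind both lines of work is whether a model can be tested, over a broad nonparametric class of distributions, with no more observations than normal data would need. We answer it with a test that estimates no matrix of fourth moments. Its level is controlled in every dimension and at every point of the model (Theorem 1). It loses no power in the classical setting (Theorem 2). With many variables it attains the optimal order of separation (Theorem 3).

There are $I$ samples and $n$ individuals. Let $w_j^{(i)}$ be 1 if individual $j$ takes part in sample $i$, and 0 otherwise. For a participant we observe

$$
\nu_j^{(i)}=\beta^{(i)}(\tau)+B^{(i)}(\tau)\xi_j^{(i)},\qquad \xi_j^{(i)}=(\zeta_j^{(i)\prime},\varepsilon_{0j}^{(i)\prime},\varepsilon_{1j}^{(i)\prime},\ldots)'. \tag{1}
$$

Given participation, the error vectors $\varepsilon_{\ell j}^{(i)}$ have mean zero and are uncorrelated with each other and with the factor $\zeta_j^{(i)}$. The covariance matrix of $\varepsilon_{0j}^{(i)}$ may be a function of $\tau$. The moments of the factor and the covariance matrices of the other errors are unrestricted and may change with $j$, so a fixed factor is a special case. This is the model of [25] with independence replaced by zero correlation, and with arbitrary dependence between the samples. The vector $z_j$ lists the entries of the matrices

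$$
w_j^{(i)}\binom{1}{\nu_j^{(i)}}\binom{1}{\nu_j^{(i)}}',\qquad i=1,\ldots,I, \tag{2}
$$

or those entries that the test uses. We write $\|\cdot\|_q$ for the $L^q$ norm, $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm.

ASSUMPTION 1. (i) The vectors $z_1,\ldots,z_n$ are independent. If the factors are dependent over individuals, all assumptions and conclusions are read conditionally on them.

(ii) There are $q\in(2,3]$ and $K\ge2$ such that, for all $j$ and all vectors $u$,

$$
\|u'(z_j-Ez_j)\|_q\le K\|u'(z_j-Ez_j)\|_2<\infty .
$$

Some condition like (ii) is unavoidable in a test about moments [3]. Section 3 shows that it holds, with $K$ free of $p$, for many dependent distributions.

EXAMPLE 1. The banking panel of [25] has three indicators in each of four years $t$,

$$
\nu_{aj}^{(t)}=\beta_a\zeta_j^{(t)}+\varepsilon_{aj}^{(t)},\qquad a=1,2,3,\quad \beta_1=1,
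$$

and banks enter and leave the panel. The existing theory requires the errors to be independent over indicators and years. Here they may share a volatility, depend on the factor through their variances, and be correlated over the years. The factor may be weak or absent in some years.

Asymptotic robustness was developed by Anderson and Amemiya [1, 2] and by Browne and Shapiro [6], and for several samples by Satorra [27] and in [25]. Hu, Bentler and Kano [22] documented its failure for dependent latent variables, together with the very large samples that the ADF test needs; see also [11]. The scaled statistics of Satorra and Bentler [28] are justified for fixed $p$ at regular points. Herzog, Boomsma and Reinecke [19] and Yuan, Tian and Yanagihara [32] studied the effect of large $p$ by simulation. He, Wang and Xu [18] found the range of $p$ in which the chi-square approximation holds for normal data, when there is no factor or the covariance matrix is given. Drton [13] described the failure at singular points.

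Tests based on polynomial restrictions go back to Spearman's tetrads [4, 14, 15]. The work closest to ours is that of Leung and Drton [23] and Sturma, Drton and Leung [29], from whom we take the idea of estimating the restrictions without bias. They calibrate the largest studentized estimate by a bootstrap, which allows singular points and many restrictions. Their theory needs light tails and a bound on the number of restrictions, and their estimates have extra variance at regular points. A maximum also cannot accumulate misfit that is spread over many small residuals. Sums of squares that detect misfit of order $p/n$ are known for hypotheses without factors [7, 10]. Sign changes were used for group estimates by Canay, Romano and Shaikh [8], and for high-dimensional means by Wang and Xu [31]. The proof of our level bound follows the replacement method of Mossel, O'Donnell and Oleszkiewicz [24].

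Section 2 describes the restrictions and the test. Section 3 proves the results on the level and on classical power. Section 4 treats power with many variables. Section 5 applies the method to Example 1 and to general confirmatory models.

**2. Model, restrictions and procedure.** Let $f$ be a vector of finitely many polynomials in $z$, of degree at most $D\ge1$. We test

$$
H_0:\ f \text{ vanishes on the convex hull of } Ez_1,\ldots,Ez_n. \tag{3}
$$

For identically distributed individuals this is simply $f(Ez_1)=0$.

To see how (1) leads to (3), fix $\tau$ and let $\mathcal C(\tau)$ be the set of values of $Ez_j$ that (1) allows. A mixture of permitted distributions is again permitted, so $\mathcal C(\tau)$ is convex. Hence (3) holds for every $f$ that vanishes on all the sets $\mathcal C(\tau)$, however the fixed factors, the error variances and the participation vary with $j$. The convexity comes from leaving the latent moments unrestricted, which is also the feature on which asymptotic robustness rests.

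When the functions of $\tau$ in (1) are rational, the polynomials vanishing on the model form a finitely generated ideal, and any generators may be used as $f$. The same is true of a submodel in which a parameter has a given value. Inverting the tests of these submodels gives confidence sets.

There is a unique symmetric function $\tilde f$ of $D$ arguments that is affine in each argument and satisfies $\tilde f(z,\ldots,z)=f(z)$. The polarization formula gives

$$
\tilde f(z_1,\ldots,z_D)=\frac1{D!}\sum_{\emptyset\ne J\subset\{1,\ldots,D\}}(-1)^{D-|J|}|J|^D f\Big(\frac1{|J|}\sum_{j\in J}z_j\Big). \tag{4}
$$

Divide the $n=Gm$ individuals into $G\ge2$ groups of size $m\ge D$. Let $R_g$ be the average of $\tilde f(z_{j_1},\ldots,z_{j_D})$ over all sets of $D$ distinct individuals in group $g$. By independence, the mean of each term is $\tilde f(Ez_{j_1},\ldots,Ez_{j_D})$. So (4) shows that

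$$
ER_g=0\quad\text{exactly under } H_0. \tag{5}
$$

For $s\in\{-1,1\}^G$ define

$$
T(s)=\Big|\sum_{g=1}^G s_gR_g\Big|^2,\qquad \hat P=2^{-G}\#\{s:T(s)\ge T(\mathbf 1)\}. \tag{6}
$$

The test rejects when $\hat P\le\alpha$. In practice $\hat P$ is approximated by drawing random signs. One may replace $f$ by $\hat\Omega^{1/2}f$, where the nonnegative definite matrix $\hat\Omega$ is computed in any way from individuals set aside for this purpose. Theorem 1 then applies conditionally on $\hat\Omega$.

The main special case is the $k$-factor model for one sample, with covariance matrix $\Sigma=L+\Psi$, where $L$ has rank at most $k$ and $\Psi$ is diagonal. Put $r=k+1$. The minor $\det\Sigma_{JJ'}$ vanishes whenever $J$ and $J'$ are disjoint sets of $r$ variables. It equals the minor of order $D=k+2$ of the expectation of (2) that also contains the row and column of the constant. Take for $f$ all these bordered minors. They satisfy (3) for fixed factors as well, because the bordered submatrices have rank at most $k+1$ throughout $\mathcal C(\tau)$. By the Cauchy–Binet formula,

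$$
\tilde f_{JJ'}(z_1,\ldots,z_D)=\frac1{D!}\det\Big[\tbinom{1}{\nu_{j,J}}\Big]_{j\le D}\det\Big[\tbinom{1}{\nu_{j,J'}}\Big]_{j\le D}. \tag{7}
$$

It follows that $R_g$ is a constant multiple of the vector of minors $\det S_{g,JJ'}$ of the sample covariance matrix $S_g$ of group $g$. We call this case the *minor test*.

**3. Theoretical results.** Let $\Gamma_g$ be the covariance matrix of $R_g$, and put

$$
v_{gh}=\operatorname{tr}(\Gamma_g\Gamma_h),\qquad v=\sum_{g\ne h}v_{gh},\qquad \iota=\max_g\frac1v\sum_{h\ne g}v_{gh}.
$$

The number $\iota$ is the largest share of one group in the variance of the statistic. If the individuals are identically distributed and $v>0$, then $\iota=1/G$. More generally, $\iota\le c^2/G$ if $\Gamma_g\preceq c\Gamma_h$ for all $g$ and $h$.

THEOREM 1. *Let Assumption 1 and $H_0$ hold. If $v=0$, then $\hat P=1$ almost surely. Otherwise*

$$
\sup_{0\le\alpha\le1}\big|\Pr(\hat P\le\alpha)-\alpha\big|\le C_0\,(2K^2)^{3D}\,\iota^{(q-2)/32}, \tag{8}
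$$

*where $C_0$ is an absolute constant.*

PROOF OF THEOREM 1. We first record a standard hypercontractive inequality; compare [24].

LEMMA 1. *Let $z_1,\ldots,z_N$ satisfy Assumption 1. If $Q$ is a polynomial of degree at most $d$ that is affine in each $z_j$, then $\|Q\|_q^2\le(2K^2)^d\|Q\|_2^2$.*

PROOF. We use induction on $N$, the case $N=0$ being trivial. Let $e_a$ be an orthonormal basis of the linear functions of $z_N-Ez_N$. Write $Q=Q_0+\sum_ae_aQ_a$, where $Q_0$ and the $Q_a$ depend on $z_1,\ldots,z_{N-1}$ and each $Q_a$ has degree at most $d-1$. Rio [26] proved that $\|X+Y\|_q^2\le\|X\|_q^2+(q-1)\|Y\|_q^2$ when $q\ge2$ and $E(Y\mid X)=0$. Combining this with Assumption 1(ii), applied conditionally, and with Minkowski's inequality, we get

$$
\|Q\|_q^2\le\|Q_0\|_q^2+2K^2\Big\|\sum_aQ_a^2\Big\|_{q/2}\le\|Q_0\|_q^2+2K^2\sum_a\|Q_a\|_q^2 .
$$

The induction hypothesis and the identity $\|Q\|_2^2=\|Q_0\|_2^2+\sum_a\|Q_a\|_2^2$ finish the proof. $\square$

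We return to the theorem. For a list $x=(x_1,\ldots,x_G)$ of vectors put

$$
\Delta_s(x)=-4\Big\langle\sum_{s_g=1}x_g,\sum_{s_h=-1}x_h\Big\rangle, \tag{9}
$$

so that $T(s)-T(\mathbf 1)=\Delta_s(R)$. By (5), $E\langle R_g,R_h\rangle^2=v_{gh}$ for $g\neq h$, which settles the case $v=0$. Otherwise rescale $f$ so that $v=1$, and let $\iota_g=\sum_{h\ne g}v_{gh}$. Constants denoted by $C$ in this proof are absolute.

Write $\operatorname{av}_s$ for the average over all sign vectors. Let $\hat P(x)=\operatorname{av}_s1\{\Delta_s(x)\ge0\}$, and define $\hat P_>(x)$ in the same way with a strict inequality. Fix a nondecreasing $C^3$ function $\chi$ that is 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. For $\eta\in(0,1]$ put

$$
P_-(x)=\operatorname{av}_s\chi\{\Delta_s(x)/\eta\},\qquad P_+(x)=\operatorname{av}_s\chi\{1+\Delta_s(x)/\eta\}.
$$

Then

$$
P_-\le\hat P_>\le\hat P\le P_+,\qquad P_+-P_-\le\operatorname{av}_s1\{|\Delta_s|\le\eta\}. \tag{10}
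$$

*Step 1: normal vectors.* Let $Y_g\sim N(0,\Gamma_g)$ be independent of each other and of the data. The law of $Y$ is invariant under sign changes. Therefore the rank of the observed statistic among its $2^G$ versions, with ties broken at random, is uniform. For $a\in[0,1]$ this gives

$$
\Pr\{\hat P(Y)\le a\}\le a\le\Pr\{\hat P_>(Y)\le a\}. \tag{11}
$$

For fixed $s$, the variable $\Delta_s(Y)$ has the law of $4\sum_l\lambda_lN_lN_l^*$, where the $N_l$ and $N_l^*$ are independent standard normal variables and

$$
\sum_l\lambda_l^2=v_s:=\sum_{g<h}v_{gh}(1-s_gs_h)/2 .
$$

Condition on the $N_l^*$, use $\min(1,t)\le t^{1/2}$, and apply Jensen's inequality to $t^{-1/4}$. If $v_s>0$, this yields

$$
\Pr\{|\Delta_s(Y)|\le\eta\}\le\eta^{1/2}E\Big(\sum_l\lambda_l^2N_l^{*2}\Big)^{-1/4}\le C\eta^{1/2}v_s^{-1/4}.
$$

For uniformly random $s$, the variable $v_s$ has mean $1/4$ and variance at most $\iota/8$. So $v_s<1/8$ for at most a fraction $8\iota$ of the sign vectors. By (10) and Markov's inequality, for $\gamma\in(0,1]$,

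$$
\Pr\{P_+(Y)-P_-(Y)>\gamma\}\le C(\eta^{1/2}+\iota)/\gamma. \tag{12}
$$

*Step 2: replacement.* Let $\Phi(x)=\chi[\{P_\pm(x)-a\}/\gamma]$, with either sign and any real $a$. We replace the $R_g$ by the $Y_g$ one at a time. At stage $g$ the other arguments are independent of $x_g$, and $\Delta_s$ is affine in $x_g$ with gradient $b_s=-4\sum_{h:s_h\ne s_g}x_h$.

Let $P(t)$ and $\phi(t)$ be the values of $P_\pm$ and $\Phi$ when $x_g$ is replaced by $tx_g$. Put $\theta=q-2$ and $M^q=\operatorname{av}_s|\langle x_g,b_s\rangle/\eta|^q$. The functions $\chi'$ and $\chi''$ are bounded and Hölder continuous with exponent $\theta$. For $0\le t\le1$ and $l=1,2$ we thus have

$$
|P^{(l)}(t)|\le CM^l,\qquad |P^{(l)}(t)-P^{(l)}(0)|\le CM^{l+\theta}.
$$

Also, $\chi^{(l)}[\{P(t)-a\}/\gamma]$ differs from its value at $t=0$ by at most $C(M/\gamma)^\theta$. Since $\phi''=\gamma^{-2}\chi''P'^2+\gamma^{-1}\chi'P''$, it follows that

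$$
|\phi(1)-\phi(0)-\phi'(0)-\tfrac12\phi''(0)|\le C(M/\gamma)^q .
$$

The three subtracted terms are constant, linear and quadratic in $x_g$. Their expectations are therefore the same for $x_g=R_g$ and $x_g=Y_g$.

In either case $\langle x_g,b_s\rangle$ is a polynomial of degree at most $2D$ that is affine in each $z_j$ and each $Y_h$, and its second moment is at most $16\iota_g$. Normal vectors satisfy Assumption 1(ii) with $K=2$. Lemma 1 gives $EM^q\le C(2K^2)^{3D}\eta^{-q}\iota_g^{q/2}$. Summing over $g$ and using $\sum_g\iota_g=1$, we obtain

$$
|E\Phi(R)-E\Phi(Y)|\le\kappa:=C(2K^2)^{3D}(\eta\gamma)^{-q}\iota^{(q-2)/2}. \tag{13}
$$

*Step 3: conclusion.* By (10) and (13), with $a=\alpha$ and $a=\alpha-\gamma$, respectively,

$$
\Pr\{\hat P(R)\le\alpha\}\le\Pr\{P_-(Y)\le\alpha+\gamma\}+\kappa,\qquad
\Pr\{\hat P(R)\le\alpha\}\ge\Pr\{P_+(Y)\le\alpha-\gamma\}-\kappa .
$$

With (10)–(12), the left-hand side of (8) is at most $2\gamma+C(\eta^{1/2}+\iota)/\gamma+\kappa$. Take $\gamma=\iota^{(q-2)/32}$ and $\eta=\gamma^4$. Then $\iota\le\gamma^2$ and $(\eta\gamma)^{-q}\iota^{(q-2)/2}\le\gamma^{-15}\gamma^{16}$, which proves (8). $\square$

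No step of the proof uses the Jacobian of $f$. This is why identification and regularity play no part. At a singular point $R_g$ is far from normal even for large $m$, but it still has mean zero and obeys Lemma 1.

Assumption 1(ii) is preserved by affine maps of the observed variables. It holds in the following cases.

(a) It holds for any single distribution with finite moments of order $2q$, because all norms on a finite-dimensional space are equivalent.

(b) It holds for all log-concave distributions, with an absolute constant [9].

(c) Let the observed variables be affine functions of a vector $\rho$, of scalars $\eta_a$ and of the products $\rho_l\eta_a$, where $\rho$ and all the $\eta_a$ are independent. Suppose that $(\rho,\rho\rho')$ and each $(\eta_a,\eta_a^2)$ satisfy the condition with a common constant. A quadratic function of the observations is affine in each of these vectors and has degree at most 3 in them. By Lemma 1 the condition holds with a constant free of $p$. This covers independent latent variables, multivariate $t$ data with enough degrees of freedom, a separate volatility for each subscale, and error scales that depend on the factors.

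(d) With fixed factors and independent errors, the minor test uses only products of distinct variables. By Lemma 1 it is then enough that the standardized errors have bounded moments of order $q>2$.

The next theorem shows that the protection in Theorem 1 is asymptotically free of cost in the classical setting.

THEOREM 2. *Let $f$ be fixed, and let the $z_j$ be independent and identically distributed with mean $\sigma$ and finite covariance matrix $\Gamma_z$. Suppose that $f(\sigma)=0$, and let $F$ be the Jacobian of $f$ at $\sigma$. Use weights $\hat\Omega$ that converge in probability to $\Omega$, and suppose that $V=\Omega^{1/2}F\Gamma_zF'\Omega^{1/2}\ne0$. Put $W=nf(\bar z)'\Omega f(\bar z)$ and $\pi(t)=\Pr\{|N(0,V)|^2\ge t\}$. If $m\to\infty$ and $G\to\infty$, then $\hat P-\pi(W)\to0$ in probability. The same holds under every contiguous sequence of alternatives.*

PROOF. By Hoeffding's decomposition [20], the unweighted estimate is $R_g=F(\bar z_g-\sigma)+\rho_g$. Here $\bar z_g$ is the group mean, and the $\rho_g$ are independent with mean zero and $E|\rho_g|^2=O(m^{-2})$. Let $g(j)$ be the group of individual $j$. For signs independent of the data,

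$$
(m/G)^{1/2}\sum_gs_gR_g=n^{-1/2}F\sum_js_{g(j)}(z_j-\sigma)+O_p(m^{-1/2}). \tag{14}
$$

Taking $s=\mathbf 1$ gives $(m/G)T(\mathbf 1)=W+o_p(1)$.

Now let $s$ and $s^*$ be independent and uniform, so that $G^{-1}\sum_gs_gs_g^*\to0$ in probability. Apply the central limit theorem to (14), conditionally on the signs. It shows that $(m/G)T(s)$ and $(m/G)T(s^*)$ converge jointly to independent copies of $|N(0,V)|^2$. Hence, for each $t$, the random number $\operatorname{av}_s1\{(m/G)T(s)\ge t\}$ has limiting mean $\pi(t)$ and limiting variance zero; this argument is Hoeffding's [21]. The convergence is uniform in $t$ because $\pi$ is continuous and monotone. This proves the first assertion, and contiguity gives the second. $\square$

Suppose that the model is regular at $\sigma$, and that its tangent space is the null space of $F$. The normal-theory and ADF fit statistics are then, up to $o_p(1)$, nonnegative quadratic forms in $n^{1/2}(\bar z-\sigma)$ that vanish on the tangent space. Each therefore has the form $W+o_p(1)$ for a suitable $\Omega$, which can be estimated from $o(n)$ individuals. The ADF statistic corresponds to $\Omega=(F\Gamma_zF')^+$. Difference statistics for a parameter are covered by taking $f$ from the submodel. So whenever one of these classical tests is valid in the setting of Theorem 2, a test of the form (6) has the same local power.

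**4. Power with many variables.** We now consider one sample of $p$ variables, on a scale chosen in advance. In this section $C$ denotes constants that depend only on $k$ and $K$.

ASSUMPTION 2. The $\nu_j$ are independent and identically distributed, with covariance matrix $\Sigma=(\sigma_{ab})$. For all $a$ and $u$,

$$
\sigma_{aa}\le K,\qquad \|u'(\nu_j-E\nu_j)\|_4\le K\|u'(\nu_j-E\nu_j)\|_2 .
$$

We use two measures of misfit. The first is

$$
\delta_k^2(\Sigma)=\inf_{U,L}\ \sum_{a,b\notin U,\ a\ne b}(\sigma_{ab}-l_{ab})^2, \tag{15}
$$

where $U$ ranges over sets of at most $2k$ variables and $L=(l_{ab})$ over matrices of rank at most $k$. It is the sum of squared residual covariances that remains after $k$ factors are fitted and the worst $2k$ variables are dropped.

For the second, let $\mathcal M$ be any nonempty closed set of matrices $L+\Psi$, where $L\succeq0$ has rank at most $k$ and $\Psi$ is diagonal with entries in $[1/K,K]$. This includes every structural equation model with $k$ latent variables and uncorrelated measurement errors whose variances lie in that range. No smoothness or identification is assumed. Put

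$$
d(\Sigma,\mathcal M)=\inf_{\Sigma_0\in\mathcal M}\|\Sigma_0^{-1/2}(\Sigma-\Sigma_0)\Sigma_0^{-1/2}\|_F. \tag{16}
$$

For small misfit, $d^2/2$ is the leading term of the usual maximum likelihood discrepancy.

To test $\mathcal M$ we add to the minor test a rule that rarely rejects a true model, in the manner of Fan, Liao and Yao [16]. Put $\epsilon=(Gp/n)^{1/2}$ and form the differences $(\nu_{2j}-\nu_{2j-1})/\sqrt2$. Divide the first half of them into $N=\lceil G^{1/2}p\rceil$ sets of equal size, discarding any remainder, and let $S^1,\ldots,S^N$ be their second-moment matrices. Let $\bar S$ be the second-moment matrix of the second half. Call a matrix $\Sigma_0$ *admissible* if

$$
\big|\operatorname{median}_l\,u'S^lu-u'\Sigma_0u\big|\le\epsilon\,u'\Sigma_0u\qquad\text{for all }u .
$$

The *supplementary rule* rejects if $\mathcal M$ has no admissible member. Otherwise it selects one, $\Sigma_1$, measurably from the first half. It then rejects if no admissible $\Sigma_0\in\mathcal M$ satisfies

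$$
\big|\operatorname{diag}\{\Sigma_1^{-1}(\bar S-\Sigma_0)\Sigma_1^{-1}\}\big|\le\epsilon. \tag{17}
$$

THEOREM 3. (i) *Under Assumption 2, for every $p$ and every $\Sigma$ with $\delta_k(\Sigma)>0$, the minor test satisfies*

$$
\Pr(\hat P>\alpha)\le\frac{C}{\alpha G}\Big\{1+\frac{Gp}{n\,\delta_k^2(\Sigma)}\Big\}^{k+1}. \tag{18}
$$

(ii) *Let Assumption 2 hold and let $Gp\le n/4$. If $\Sigma\in\mathcal M$, the supplementary rule rejects with probability at most $C/G$. If $d^2(\Sigma,\mathcal M)\ge CGp/n$, the minor test or the supplementary rule rejects with probability at least $1-C/(\alpha G)$.*

(iii) *Let $\Sigma_0\in\mathcal M$ have variances at most 1, let $p\ge(4k+1)(12k+4)$, and let $\beta>0$. There is $c>0$, depending only on $k$, $K$ and $\beta$, with the following property. For every $n$ and every test of level $\alpha$ at $N(0,\Sigma_0)$, some distribution with*

$$
\min\{\delta_k^2(\Sigma),\,d^2(\Sigma,\mathcal M)\}\ge cp/n
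$$

*is rejected with probability at most $\alpha+\beta$. This distribution satisfies Assumptions 1 and 2 with an absolute constant.*

PROOF OF THEOREM 3. Recall that $r=k+1$. Let $\mathcal E_t$ be the sum of $(\det\Sigma_{JJ'})^2$ over ordered pairs of disjoint sets of size $t$, with $\mathcal E_0=1$. The mean $\mu$ of $R_g$ satisfies $|\mu|^2=\mathcal E_r$. Let $\Gamma$ be the covariance matrix of $R_g$. Two lemmas bound the signal from below and the noise from above. The first adapts the averaging argument of Zamarashkin and Osinsky [33].

LEMMA 2. *For $0\le t\le k$, we have $(t+1)^2\mathcal E_{t+1}\ge\delta_k^2(\Sigma)\,\mathcal E_t$.*

PROOF. Take disjoint sets $J$ and $J'$ of size $t$ with $\det\Sigma_{JJ'}\ne0$, and put $L=\Sigma_{\cdot J'}\Sigma_{JJ'}^{-1}\Sigma_{J\cdot}$. This matrix has rank $t$. For distinct $a,b$ outside $J\cup J'$, the Schur complement formula gives

$$
(\det\Sigma_{J\cup\{a\},J'\cup\{b\}})^2=(\det\Sigma_{JJ'})^2(\sigma_{ab}-l_{ab})^2 .
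$$

The sum over $a$ and $b$ is at least $(\det\Sigma_{JJ'})^2\delta_k^2(\Sigma)$. Now sum over $J$ and $J'$. Each disjoint pair of sets of size $t+1$ is counted at most $(t+1)^2$ times. $\square$

LEMMA 3. *Under Assumption 2,*

$$
\|\Gamma\|_F\le C\sum_{l=0}^r(p/m)^l\,\mathcal E_{r-l}.
$$

PROOF. The statistic is invariant under shifts, so assume $E\nu_j=0$.

*Step 1: a random split of the variables.* For a set $A$ of variables, let $R^A$ be the part of $R_g$ with $J\subset A$ and $J'\subset A^c$, and let $\Gamma^A$ be its covariance matrix. If $A$ is uniformly random, each coordinate of $R_g$ belongs to $R^A$ with probability $4^{-r}$. The Frobenius norm of a covariance matrix is the $L^2$ norm of the inner product of two independent centered copies of the vector. Minkowski's inequality therefore gives

$$
\|\Gamma\|_F\le4^rE_A\|\Gamma^A\|_F. \tag{19}
$$

*Step 2: rescaling.* Fix $A$ such that $A$ and $A^c$ have at least $r$ elements; otherwise $R^A$ is empty. Put $x=\nu_A$ and $y=\nu_{A^c}$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the squared singular values of $\Sigma_{xy}$, and put $\tau_i=\sum_{l\ge i}\lambda_l$. Write $\Sigma=HH'$, where $H$ has rows $h_a'$, and define

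$$
\Xi=H_A'H_A-H_{A^c}'H_{A^c}=\sum_a\pm h_ah_a',\qquad\omega=\|\Xi\|_F^2/m .
$$

Take any $\vartheta>\tau_r+\omega$, and put

$$
W_x=\Sigma_{xy}\Sigma_{yx}+\vartheta\mathbf I,\quad W_y=\Sigma_{yx}\Sigma_{xy}+\vartheta\mathbf I,\quad\tilde x=W_x^{-1/4}x,\quad\tilde y=W_y^{-1/4}y .
$$

We use a tilde for quantities computed from $\tilde x$ and $\tilde y$. First,

$$
\|\tilde\Sigma_{xy}\|_F^2=\sum_i\frac{\lambda_i}{\lambda_i+\vartheta}\le r. \tag{20}
$$

Next, let $t=\operatorname{tr}(W_x^{-1}\Sigma_{xx}^2)$. We have $\|\tilde\Sigma_{xx}\|_F^2\le t$, because $\operatorname{tr}(PQPQ)\le\operatorname{tr}(P^2Q^2)$ for symmetric $P$ and $Q$. Moreover,

$$
\Sigma_{xx}^2=\Sigma_{xy}\Sigma_{yx}+H_A\Xi H_A',\qquad
\|H_A'W_x^{-1}H_A\|_F^2=\operatorname{tr}\{(W_x^{-1}\Sigma_{xx})^2\}\le t/\vartheta .
$$

With (20) and the Cauchy–Schwarz inequality, these give

$$
t\le r+(t/\vartheta)^{1/2}\|\Xi\|_F\le r+(tm)^{1/2}.
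$$

Thus $t\le2r+m\le3m$. The same argument applies to $y$, so

$$
\|\tilde\Sigma_{xx}\|_F^2\le3m,\qquad\|\tilde\Sigma_{yy}\|_F^2\le3m. \tag{21}
$$

Arranged as a matrix, $R^A$ is a constant multiple of the $r$th compound matrix of the sample cross-covariance of $x$ and $y$. Compound matrices are multiplicative. Hence $R^A$ is obtained from $\tilde R^A$ by multiplying on the two sides by the $r$th compounds of $W_x^{1/4}$ and $W_y^{1/4}$. Each has operator norm $\prod_{i\le r}(\lambda_i+\vartheta)^{1/4}$, and so

$$
\|\Gamma^A\|_F\le\|\tilde\Gamma^A\|_F\prod_{i\le r}(\lambda_i+\vartheta). \tag{22}
$$

*Step 3: the rescaled statistic.* Put $X=(1,\tilde x')'$ and $Y=(1,\tilde y')'$. Linear functions of these vectors have $L^4$ norm at most $K+1$ times their $L^2$ norm. Let $(X^*,Y^*)$ be an independent copy and let $M_X=EXX'$. Conditioning on $X$, and then applying Minkowski's inequality in an eigenbasis of $M_X$, we find

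$$
E\langle X,X^*\rangle^4\le CE(X'M_XX)^2\le C\|M_X\|_F^4\le Cm^2,
$$

where the last step uses (21). The same bound holds for $Y$. The second-moment matrix of $X\otimes Y$ therefore has Frobenius norm

$$
\big(E\langle X,X^*\rangle^2\langle Y,Y^*\rangle^2\big)^{1/2}\le Cm. \tag{23}
$$

By (7), $\tilde R^A$ is a $U$-statistic of order $D=r+1$. Its kernel is the image of $\bigotimes_{j\le D}(X_j\otimes Y_j)$ under a linear map of norm at most 1. Let $\psi_l$ be the conditional mean of the kernel given $l$ individuals. It is the image of a tensor product of $l$ independent copies of $X\otimes Y$ and $D-l$ copies of $E(X\otimes Y)$. By (20), $|E(X\otimes Y)|^2\le r+1$. The Frobenius norm is multiplicative over tensor products, so (23) gives

$$
\|\operatorname{Cov}\psi_l\|_F\le\|E\psi_l\psi_l'\|_F\le Cm^l .
$$

Hoeffding's formula [20] states that $\tilde\Gamma^A=\sum_{l=1}^Dc_l\operatorname{Cov}\psi_l$. Here $c_l$ is the probability that two random $D$-subsets of a group share exactly $l$ members, and $c_l\le\binom Dl(D/m)^l$. Hence $\|\tilde\Gamma^A\|_F\le C$.

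*Step 4: averaging over the split.* Let $e_t$ be the $t$th elementary symmetric function of the $\lambda_i$. By the Cauchy–Binet formula, $e_t$ is the sum of the squared minors of order $t$ of $\Sigma_{xy}$, so $e_t\le\mathcal E_t$.

We also have $\tau_1\cdots\tau_t\le t!\,e_t$. Indeed, $t!\,e_t$ is the sum of the products of the $\lambda$'s over ordered lists of $t$ distinct indices, and after any $i-1$ indices are chosen the remaining $\lambda$'s sum to at least $\tau_i$.

Now let $\vartheta$ decrease to $\tau_r+\omega$ in (22), and use $\lambda_i+\tau_r\le2\tau_i$ for $i\le r$. Since the $\tau_i$ are nonincreasing,

$$
\|\Gamma^A\|_F\le C\prod_{i\le r}(\tau_i+\omega)\le C\sum_{l=0}^r\omega^l\,\tau_1\cdots\tau_{r-l}\le C\sum_{l=0}^r\omega^l\,\mathcal E_{r-l}.
$$

For random $A$ the signs in $\Xi$ are independent and uniform. Khintchine's inequality in Hilbert space gives $E_A\|\Xi\|_F^{2l}\le C(\sum_a\sigma_{aa}^2)^l\le Cp^l$ for $l\le r$. The lemma follows from (19). $\square$

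*Proof of* (i). Write $\delta=\delta_k(\Sigma)$. By Lemma 2, $\mathcal E_r>0$ and $\mathcal E_{r-l}\le(r^2/\delta^2)^l\mathcal E_r$. Lemma 3 then gives

$$
\varrho:=\|\Gamma\|_F/|\mu|^2\le C\{1+p/(m\delta^2)\}^r .
$$

Let $s$ have $G_+$ positive and $G_-$ negative entries. The inner product in (9), evaluated at $R$, has mean $G_+G_-|\mu|^2$ and variance

$$
G_+G_-\big(\|\Gamma\|_F^2+G\mu'\Gamma\mu\big)\le G_+G_-|\mu|^4(\varrho^2+G\varrho).
$$

If $\min(G_+,G_-)\ge G/4$, Chebyshev's inequality gives

$$
\Pr\{\Delta_s(R)\ge0\}\le\min\Big\{1,\frac{\varrho^2+G\varrho}{G_+G_-}\Big\}\le\frac{C\varrho}G .
$$

The other sign vectors form a fraction at most $4/G$ of the total. Thus $E\hat P\le C(1+\varrho)/G$, and Markov's inequality proves (18).

*Proof of* (ii). We may assume that $G$ exceeds a constant depending on $K$, since otherwise the claims are trivial. We first show that the true $\Sigma$ is admissible with high probability, by a median-of-means argument as in Depersin [12]. For fixed $u$ and $l$, Chebyshev's inequality gives

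$$
\Pr\{|u'(S^l-\Sigma)u|>\epsilon\,u'\Sigma u\}\le CN/(n\epsilon^2)\le CG^{-1/2}\le1/4. \tag{24}
$$

Each such event is determined by the signs of two quadratic polynomials in $u$. Any $4N$ quadratic polynomials in $p$ variables have at most $\Pi=(64eN/p)^p$ sign patterns [17]. By the Vapnik–Chervonenkis inequality [30], the probability that for some $u$ the frequency of the events (24) among $l=1,\ldots,N$ exceeds their probability by $1/5$ is at most $4\Pi e^{-N/200}$. This is at most $C/G$, because $N\ge G^{1/2}p$. Outside this event $\Sigma$ is admissible.

When $\Sigma$ is admissible, $\epsilon\le1/2$ implies that every admissible $\Sigma_0$ satisfies

$$
\Sigma/3\preceq\Sigma_0\preceq3\Sigma,\qquad-4\epsilon\Sigma\preceq\Sigma-\Sigma_0\preceq4\epsilon\Sigma. \tag{25}
$$

If $\Sigma_1$ exists, then $\Sigma_1^{-1}\Sigma\Sigma_1^{-1}\preceq3K\mathbf I$. Conditionally on the first half, the vector $\operatorname{diag}\{\Sigma_1^{-1}(\bar S-\Sigma)\Sigma_1^{-1}\}$ therefore has expected squared length at most $Cp/n$. Its length exceeds $\epsilon$ with probability at most $C/G$. So with probability at least $1-C/G$, the matrix $\Sigma$ is admissible and satisfies (17) whenever $\Sigma_1$ exists. Call this the good event. If $\Sigma\in\mathcal M$, the rule accepts on the good event, which proves the first claim.

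If $\delta_k(\Sigma)\ge\epsilon$, the second claim follows from (18). Suppose then that $\delta_k(\Sigma)<\epsilon$, and that the rule accepts on the good event, by means of $\Sigma_0\in\mathcal M$. It suffices to show that $d(\Sigma,\mathcal M)\le C\epsilon$.

Put $Z=\Sigma_1^{-1/2}(\Sigma-\Sigma_0)\Sigma_1^{-1/2}$. By (25) and (17),

$$
\|Z\|_{\rm op}\le C\epsilon,\qquad|\operatorname{diag}(\Sigma_1^{-1/2}Z\Sigma_1^{-1/2})|\le2\epsilon. \tag{26}
$$

By (15) we can write $\Sigma-\Sigma_0=L+\Theta+\Delta$, where $\Theta$ is diagonal, $\|\Delta\|_F\le\epsilon$ and $L$ has rank at most $6k$. The matrix $L$ collects two matrices of rank $k$ and the rows and columns of the dropped variables.

Let $Q$ be the orthogonal projection onto the null space of the low-rank part of $\Sigma_1$. Then $Q\Sigma_1Q\preceq K\mathbf I$, so $\|Q(\Sigma-\Sigma_0)Q\|_F\le K\|Z\|_F$. The matrix $\Theta-Q\Theta Q$ has rank at most $2k$. It follows that $\Theta$ lies within $K\|Z\|_F+\epsilon$ of a matrix of rank at most $8k$. Move the $8k$ entries of $\Theta$ that are largest in absolute value into $L$. By the Eckart–Young theorem we now have

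$$
\|\Theta\|_F\le K\|Z\|_F+\epsilon,\qquad\operatorname{rank}L\le14k .
$$

Multiply on both sides by $\Sigma_1^{-1/2}$ to get $Z=\bar L+\bar\Theta+\bar\Delta$. Since $\Sigma_1^{-1}\preceq K\mathbf I$, we have $\|\bar\Delta\|_F\le K\epsilon$ and $\|\bar L\|_F\le C(\|Z\|_F+\epsilon)$. Then (26) gives

$$
\|Z\|_F^2=\langle Z,\bar L+\bar\Theta+\bar\Delta\rangle\le(14k)^{1/2}\|Z\|_{\rm op}\|\bar L\|_F+2\epsilon\|\Theta\|_F+K\epsilon\|Z\|_F\le C\epsilon(\|Z\|_F+\epsilon).
$$

Hence $\|Z\|_F\le C\epsilon$. By (25), $\Sigma_1\preceq9\Sigma_0$, so $d(\Sigma,\mathcal M)\le9\|Z\|_F\le C\epsilon$.

*Proof of* (iii). We use a standard mixture argument; compare [7]. Write $\Sigma_0=L_0+\Psi_0$. Choose $4k+1$ disjoint sets of $p_1=\lfloor p/(4k+1)\rfloor$ variables. Let $u_l$ be supported on the $l$th set, with entries $\pm p_1^{-1/2}$. For $a\in(0,1)$ put $t=a(p_1/n)^{1/2}$ and

$$
\nu_j=L_0^{1/2}e_j^*+\Psi_0^{1/2}\Big(e_j+t^{1/2}\sum_l\xi_{jl}u_l\Big),
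$$

where $e_j$ and $e_j^*$ are standard normal vectors, the $\xi_{jl}$ are uniform signs, and all are independent. The variances are at most 2, the kurtosis in every direction is at most 3, and case (c) of Section 3 gives Assumption 1.

Give the signs in the $u_l$ the uniform prior. Consider the $n\times p_1$ array of the bracketed terms in one set. Its likelihood ratio with respect to the standard normal law has second moment

$$
E\exp(t\langle\xi,\xi^*\rangle\langle u,u^*\rangle)\le E\exp\{a^2\langle\xi,\xi^*\rangle^2/(2n)\}\le(1-a^2)^{-1/2},
$$

where stars denote independent copies and both steps use $\cosh x\le e^{x^2/2}$. The sets are independent. So for small $a$, depending on $k$ and $\beta$, the mixture is within total variation distance $\beta$ of the null law of the sample. Some choice of the $u_l$ is therefore rejected with probability at most $\alpha+\beta$.

It remains to bound the misfit. After any $6k$ variables are dropped, each set still contains two disjoint subsets of at least $p_1/4$ variables. Use the first subsets as rows and the second as columns. The resulting submatrix of $\Sigma-L_0$ has $4k+1$ singular values of at least $t/(4K)$. Hence $\delta_k(\Sigma)\ge\delta_{3k}(\Sigma)\ge t/(4K)$.

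Finally, let $\Sigma_1\in\mathcal M$ and define $Q$ as in part (ii). The matrix $\Sigma-Q(\Sigma-\Sigma_1)Q$ is the sum of a diagonal matrix and a matrix of rank at most $3k$. Therefore $\delta_{3k}(\Sigma)\le\|Q(\Sigma-\Sigma_1)Q\|_F$, which gives $\delta_{3k}(\Sigma)\le Kd(\Sigma,\mathcal M)$. Since $t^2=a^2p_1/n$, the proof is complete. $\square$

Theorems 1 and 3 combine as follows. Given $\alpha$ and $\beta$, there is a number of groups $G$, independent of $n$ and $p$, for which two statements hold. The level of the minor test is within $\beta$ of $\alpha$, unless $R_g$ is identically zero. Its power is at least $1-\beta$ whenever $\delta_k^2\ge Gp/n$. Letting $G$ grow arbitrarily slowly makes the level asymptotically exact and the power tend to one. By part (iii), the order $p/n$ is the minimax order of separation.

Thus dependence, nonnormality, unknown loadings and singularities together cost only a constant factor, relative to testing a known normal distribution. Part (ii) extends this conclusion to every model $\mathcal M$ when $Gp\le n/4$. By comparison, the ADF statistic does not exist once the degrees of freedom reach $n$, and the normal-theory statistic does not exist once $p\ge n$.

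**5. Application.** In Example 1 let $\mu_{ab}^{(t)}=E(w^{(t)}\nu_a^{(t)}\nu_b^{(t)})$. Under the model, the four vectors $(\mu_{12}^{(t)},\mu_{13}^{(t)},\mu_{23}^{(t)})$ are multiples of $(\beta_2,\beta_3,\beta_2\beta_3)$. Invariance of the loadings over the years is therefore tested with $D=2$, by taking for $f$ the $2\times2$ minors of this $4\times3$ array. The hypothesis $\beta_2=b$ gives the four linear restrictions $\mu_{23}^{(t)}-b\mu_{13}^{(t)}=0$. The set of values $b$ that are not rejected is a confidence set. Its coverage obeys (8) even when $\beta_3$ or the factor variances are zero or near zero. A bank that is absent in a year contributes zeros to $z_j$, so no model for the correlation between the years is needed.

Explicit restrictions are also available for general confirmatory models with $k$ factors and uncorrelated errors. Let $J$ index $k$ reference variables with identity loadings, and let $J'$ index $k$ further variables. The loadings of any other variable $a$ are $\Sigma_{aJ'}\Sigma_{JJ'}^{-1}$ whenever the inverse exists. A second such set gives the loadings of the variables in $J'$, and then the factor covariance matrix.

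Clearing denominators turns a zero loading, an equality of loadings between samples, or an absent path in a recursive structural model into a polynomial whose degree does not depend on $p$. If the denominators are not identically zero on the model, the polynomial vanishes by continuity at unidentified points as well. Theorem 1 therefore covers any collection of such restrictions for identically distributed individuals. Restrictions on the loadings are covered for fixed factors too.

The results have limits. The test (6) examines equality restrictions only, as does the classical count of degrees of freedom. The constant and the exponent in (8) are worst-case values that we have not optimized, and they give no guarantee for a panel as small as that of [25]. We report no simulation study. Theorem 3 gives the optimal order but not the optimal constant, and it concerns one sample with uncorrelated errors under the null hypothesis. The minor test is computable in polynomial time for fixed $k$, whereas the supplementary rule requires a search over $\mathcal M$ for which we offer no efficient algorithm.
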